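\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\operatorname{Sol}_3}
\newcommand{\SL}{\widetilde{\operatorname{SL}}_2(\R)}
\newcommand{\mcH}{{\Small MC}$H$}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\begin{document}
\title[Invariant CMC cylinders in metric Lie groups]{Existence and Uniqueness of Left Invariant CMC Cylinders in Metric Lie Groups Diffeomorphic to $\R^3$}
\author{Claude}
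\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a metric Lie group diffeomorphic to $\R^3$ with critical mean curvature $H(X)$, and let $\Gamma$ be a one-parameter group of left translations. We prove that embedded $\Gamma$-invariant cylinders exist for every constant mean curvature $H>H(X)$ if and only if the length of the Killing field of $\Gamma$ attains its minimum. Outside two explicit families of pairs $(X,\Gamma)$, the cylinder is then unique, depends analytically on $H$, and does not exist for $H\le H(X)$. Uniqueness fails in both families, and for certain metrics on $\SL$ we find embedded cylinders with $H<H(X)$. In $\Sol$ we confirm the conjectures of Vr\v{z}ina on embedded and non-embedded cylinders, and we obtain unduloids.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a Lie group diffeomorphic to $\R^3$ with a left invariant metric. A one-parameter group $\Gamma$ of left translations is generated by a Killing field $K$, and its orbits form a plane. A $\Gamma$-invariant surface of constant mean curvature $H\ge0$ is an \emph{\mcH-cylinder} if its generating curve in this plane is closed. If the curve is also simple, the cylinder is a properly embedded annulus. We ask for which $X$, $\Gamma$ and $H$ such annuli exist, and how many there are.

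Vr\v{z}ina \cite{Vrz} constructed them, for all $H$ above the critical mean curvature $H(X)$, along three geodesics of $\Sol$ and along those geodesics of $E(\kappa,\tau)$, $\kappa\le0$, which project to geodesics. One of the families in $\Sol$ had been found numerically by L\'opez \cite{Lop}. Earlier examples in $\operatorname{Nil}_3$ and $\mathbb H^2\times\R$ are in \cite{FMP,Onn}. Vr\v{z}ina conjectured that the cylinders in $\Sol$ form analytic families, that the horizontal one is unique, and that there are infinitely many non-embedded ones. Existence in general semi-direct products and existence of unduloids in $\Sol$ were posed as open problems. The later work known to us concerns $E(\kappa,\tau)$-spaces, where the ODE has a first integral. Manzano \cite{Man} showed for $\kappa\le0$ that the horizontal cylinders foliate the complement of their axis, and that no complete \mcH-surface with $H\le H(X)$ stays at bounded distance from this axis. K\"ase \cite{Kas} and K\"ase and Torralbo \cite{KT} studied cylinders invariant under screw motions about a fibre.

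In the first part we treat all pairs $(X,\Gamma)$. Theorem~\ref{existence} states that \emph{embedded \mcH-cylinders exist for every $H>H(X)$ if and only if $|K|$ attains its minimum}. Theorem~\ref{uniqueness} adds that \emph{the embedded cylinder is then unique and analytic in $H$, and that no cylinder has $H\le H(X)$}, unless $(X,\Gamma)$ belongs to one of two exceptional families. In these families there are at least two embedded cylinders for each $H>H(X)$.

When there is no first integral we deform solutions in $H$, following the scheme used for spheres by Daniel and Mira \cite{DM} and by Meeks, Mira, P\'erez and Ros \cite{MMPR21}. This requires non-degeneracy. The Jacobi fields induced by Killing fields are in general not $\Gamma$-invariant, so they do not solve the linearised ODE. We show in Proposition~\ref{index} that they nevertheless transform it into a planar system whose solutions rotate monotonically. This bounds the index of a closed solution in terms of its turning number.

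The second part contains further examples. Manzano's theorem suggests that a cylinder always has $H>H(X)$. Theorem~\ref{subcritical} disproves this: \emph{arbitrarily close to each $E(\kappa,\tau)$-metric on $\SL$ there are left invariant metrics with embedded cylinders of mean curvature $H<H(X)$}. Theorem~\ref{sol} gives the non-embedded cylinders conjectured by Vr\v{z}ina, and horizontal unduloids in $\Sol$. We close with the questions that remain open.

\part{\texorpdfstring{\mcH}{MCH}-cylinders in metric Lie groups}
Section~\ref{prelim} divides the pairs $(X,\Gamma)$ into six types, and Section~\ref{jacobi} deals with the linearised ODE. The types are then discussed in turn. The two main theorems conclude Section~\ref{main}.

\section{Preliminaries on metric Lie groups}\label{prelim}

\subsection{Critical mean curvature}
A metric Lie group $X$ diffeomorphic to $\R^3$ is either $\SL$ with a left invariant metric or a semi-direct product $\R^2\rtimes_A\R$; see \cite{MP}. In the latter case
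\[(p,z)\ast(p',z')=(p+e^{zA}p',z+z'),\]
the metric is Euclidean at the origin, and we may assume $t:=\tr A\ge0$. For $\SL$ we put $t:=0$.

The number $H(X)$ is the infimum of $\max_\Sigma|H_\Sigma|$ over all compact immersed surfaces $\Sigma$. It equals $t/2$ for semi-direct products \cite[Theorem 3.32]{MP} and is positive for $\SL$ \cite[Section 3]{MMPR14}. By \cite[Theorem 1.4]{MMPR14}, $2H(X)$ is the infimum of $\operatorname{area}(\partial D)/\operatorname{vol}(D)$ over all compact domains $D\subset X$.

\subsection{ODE for invariant surfaces}
Let $\Gamma$ consist of the left translations by $\exp(\sigma k_0)$, where $0\ne k_0\in\mathfrak g$. We identify tangent vectors with elements of $\mathfrak g$ by left translation. Then $K(x)$ becomes $k=\Ad_{x^{-1}}k_0$. The maps $k$, $\mu:=|k|$ and $\nu:=k/\mu$ are defined on the orbit space $B=\Gamma\backslash X\cong\R^2$. Critical points of $\mu$ are geodesic orbits.

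Let $g$ be the quotient metric on $B$, let $\hat g=\mu^2g$, and orient $B$ by $\omega=\iota_K\mathrm{vol}$. For a closed curve in $B$ we write $\ell$ for its $g$-length, $P$ for its $\hat g$-length, and $V$ for the signed $\omega$-area that it encloses. Thus $P$ and $V$ are area and volume per unit of $\sigma$. Long pieces of the preimage of a compact domain $\Omega\subset B$ show that
\begin{equation}\label{cheeger}P(\partial\Omega)\ge2H(X)\,V(\Omega).\end{equation}

Given a curve in $B$, let $x(s)$ be a unit-speed lift orthogonal to $K$, and set $T=x^{-1}\dot x$ and $N=\nu\times T$. We speak of an \emph{$H$-curve} if the invariant surface has mean curvature $H\ge0$ with respect to $N$. The $H$-curves are the extremals of
\[F:=P-2HV.\]
Equivalently, their geodesic curvature for $\hat g$ is $2H/\mu$. This is an analytic ODE.

\begin{Lem}
Put $\varrho=2H-\tr\ad_N$ and $\beta=\langle[\nu,T],N\rangle$. Along an $H$-curve,
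\begin{equation}\label{ode}\dot k=[k,T],\qquad \dot N=-\varrho T-\beta\nu.\end{equation}
If an $H$-curve bounds an immersed disc $D$ with inner normal $N$, then
\begin{equation}\label{gb}\oint\varrho\,ds+\int_D\nu^*dA_{\mathbb S^2}=2\pi.\end{equation}
If $N$ is the outer normal, $\varrho$ is replaced by $-\varrho$. Corners add their exterior angles to the left-hand side.
\end{Lem}
\begin{proof}
Differentiating $\Ad_{x^{-1}}k_0$ gives $\dot k$. Then $\langle N,k\rangle=0$ gives the $\nu$-component of $\dot N$. The $\mathfrak g$-valued map $N$ is constant along orbits, and a left invariant unit field $Y$ has divergence $-\tr\ad_Y$ on $Y^\perp$. Hence $2H=-\operatorname{div}_\Sigma N=-\langle\dot N,T\rangle+\tr\ad_N$.

We have identified $(TB,g)$ with $\nu^*T\mathbb S^2$. For the metric connection pulled back from $\mathbb S^2$, the curve has curvature $\langle\dot T,N\rangle=\varrho$. So \eqref{gb} is the Gauss--Bonnet formula for this connection.
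\end{proof}
Note that $\varrho=2H-tN_3$, and that $\log\mu$ is Lipschitz for $g$ by \eqref{ode}.

\subsection{Models of the orbit space}\label{models}
For a semi-direct product we distinguish three types, after scaling $k_0$:
\begin{itemize}
\item[I.] $k_0=(v,0)$;
\item[II.] $k_0=(v,1)$, $\det A=0$ and $t>0$;
\item[III.] $k_0=(v,1)$ and $\det A\neq0$.
\end{itemize}
If $A$ is nilpotent, every $k_0$ lies in a two-dimensional abelian ideal, so a change of splitting gives type I. For types II and III we identify $B$ with $\{z=0\}$. With $p=(x,y)$ and $\xi=Ap+v$ we get
\begin{equation}\label{planar}k=(\xi,1),\qquad\hat g=|dp|^2+(\xi\wedge dp)^2,\qquad\omega=dx\wedge dy.\end{equation}
For type III we move the origin so that $\xi=Ap$.

For $\SL$ there is an orthonormal basis of $\mathfrak g$ in which $[u,u']=L(u\times u')$ with $L=\diag(a^{-2},b^{-2},-c^{-2})$ and $a,b,c>0$; see \cite{Mil}. The $E(\kappa,\tau)$-metrics are those with $a=b$. Put $m=L^{-1}k$. Then $dm(u)=k\times u$. So $m$ is a Riemannian covering from $(B,\hat g)$ onto a component of a quadric $\{\langle Lm,m\rangle=\text{const}\}\setminus\{0\}$ in Euclidean space, with Gauss map $\nu$ and $\mu=|Lm|$. Up to scaling there are again three types:
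\begin{itemize}
\item[IV.] $\langle Lm,m\rangle=-1$: $\Gamma$ is elliptic, and $B$ is a sheet of a two-sheeted hyperboloid;
\item[V.] $\langle Lm,m\rangle=1$: $\Gamma$ is hyperbolic, and $B$ covers a one-sheeted hyperboloid;
\item[VI.] $\langle Lm,m\rangle=0$: $\Gamma$ is parabolic, and $B$ covers half of a cone.
\end{itemize}
Dilations of $m$ map $H$-curves to $H$-curves. The function $\mu$ attains its minimum for types II to V, but not for type VI.

Type V with $a=b$ is isometric to type II. Indeed, the right translations by $\exp(\R e_3)$ are then isometries. Together with the left translations by a two-dimensional subgroup containing $\exp(\R k_0)$, they generate a simply transitive group $\operatorname{Aff}_0(\R)\times\R$.

\begin{Def}
The pair $(X,\Gamma)$ is \emph{exceptional} in the following two cases:
\begin{itemize}
\item[(E1)] type I with $t=0$, $\det A>0$ and $A$ not skew-symmetric, so that $X$ is a non-flat $\widetilde E(2)$;
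\item[(E2)] type V with $a\ne b$.
\end{itemize}
\end{Def}

\begin{Lem}\label{cone}
A closed $H$-curve on the cone winds around the vertex. In particular, there are no \mcH-cylinders of type VI.
\end{Lem}
\begin{proof}
In polar coordinates $\hat g=dr^2+r^2d\theta^2$ and $\mu=r/f(\theta)$. Let $\phi$ be the angle from $\partial_r$ to the curve. Then $d\theta=\sin\phi\,dP/r$ and $d\phi+d\theta=2Hf\,dP/r$. Hence
\[d\cos\phi+2Hf(\theta)\,d\theta=\sin^2\phi\,dP/r.\]
So $\oint f(\theta)\,d\theta\ne0$ for a closed curve.
\end{proof}

\subsection{Large mean curvature}
We need the classical drift formula for a charge in a strong magnetic field; compare \cite{AB}.

\begin{Lem}\label{small}
\begin{enumerate}[(a)]
\item If closed $H_j$-curves of turning number one shrink to a point $o$ and $H_j\to\infty$, then $d\mu(o)=0$. This remains true if $(\hat g,\mu)$ depends on $j$ and converges smoothly.
\item A non-degenerate critical point $o$ of $\mu$ has a neighbourhood which, for each large $H$, contains exactly one closed $H$-curve of turning number one. This curve is simple and shrinks to $o$ as $H\to\infty$.
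\end{enumerate}
\end{Lem}
\begin{proof}
Write $\hat g=e^{2u}|dp|^2$ locally, $f=e^u/\mu$ and $\varepsilon=1/(2H)$. Let $J$ be the rotation by $\pi/2$. For small $\varepsilon$ we can parametrise by the direction $e=(\cos\vartheta,\sin\vartheta)$ of the tangent, and the ODE reads
\[\frac{dp}{d\vartheta}=\frac{\varepsilon e}{f+\varepsilon\langle\nabla u,Je\rangle}.\]
Thus $p(\vartheta)=p(0)+\varepsilon J(e(0)-e(\vartheta))/f+O(\varepsilon^2)$. Substituting this back gives
\[\varepsilon^{-2}\bigl(p(2\pi)-p(0)\bigr)=\pi f^{-2}J\nabla\log\mu+O(\varepsilon),\]
smoothly in $p(0)$ and $\varepsilon$. This proves (a), and the implicit function theorem gives (b).
\end{proof}

\section{Jacobi fields of \texorpdfstring{\mcH}{MCH}-cylinders}\label{jacobi}
In this section $\gamma$ is a closed $H$-curve of type II, III or IV with $H>t/2$, so that $\varrho>0$.

\subsection{Jacobi fields induced by Killing fields}
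With $d\tau=ds/\mu$, the parametrisation $\exp(\sigma k_0)x(\tau)$ has metric $\mu^2(d\sigma^2+d\tau^2)$. Its Jacobi operator is $\mu^{-2}(\partial_\sigma^2+\partial_\tau^2+q(\tau))$. Let $\tau_0$ be the period of $\gamma$, so that $x(\tau+\tau_0)=\exp(\sigma_0k_0)x(\tau)$ for some $\sigma_0$. The linearised ODE is
\begin{equation}\label{hill}\varphi''+q\varphi=0,\end{equation}
and the second variation of $F$ is $\oint(\varphi'^2-q\varphi^2)\,d\tau$. We denote the $\tau_0$-periodic eigenvalues of $-\partial_\tau^2-q$ by $\lambda_0<\lambda_1\le\lambda_2\le\dots$.

Let $\mathfrak n\subset\mathfrak g^*$ be the annihilator of $k_0$. Define an endomorphism $S$ of this plane and a curve $w$ in it by
\[Su=-u\circ\ad_{k_0},\qquad w(\tau)(Y)=\langle N(\tau),\Ad_{x(\tau)^{-1}}Y\rangle.\]
The Killing field generated by $Y\in\mathfrak g$ has normal component $(e^{\sigma S}w(\tau))(Y)$. Therefore
\begin{equation}\label{w}w''+(q+S^2)w=0,\qquad w(\tau+\tau_0)=e^{\sigma_0S}w(\tau).\end{equation}
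On $Y=\Ad_xT$ the covectors $w$, $w'$, $Sw$ take the values $0$, $-\mu\varrho$, $-\mu\beta$ by \eqref{ode}. Give $\mathfrak n\cong T^*B$ the orientation of $B$ and fix an area form $\wedge$ on it. It follows that
\begin{equation}\label{wronski}W:=w\wedge w'>0,\qquad w\wedge Sw=\frac\beta\varrho\,W.\end{equation}
For types II and III, $S$ is conjugate to $-A^{\mathsf T}$. For type IV it has non-zero imaginary eigenvalues. Moreover $\beta=\langle LN,N\rangle>0$ in that case, because $N$ is tangent to the sheet. So $u\wedge Su>0$ for all $u\ne0$ for type IV.

\begin{Lem}\label{defect}
Let $\zeta(\tau)=\int_0^\tau\beta/\varrho$ and $d=\sigma_0+\zeta(\tau_0)$. Then $d=0$ for types II and III, and $d=-F/(2H)$ for type IV.
\end{Lem}
\begin{proof}
For types II and III we have $\sigma_0=\oint T_3\,ds$ and $\nu_3=1/\mu$. By \eqref{ode},
\[d=\oint\Bigl(T_3+\frac{\beta}{\varrho\mu}\Bigr)ds=-\oint\frac{dN_3}{2H-tN_3}=0.\]
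For type IV, the $\Gamma$-invariant one-form $\eta=\langle m,x^{-1}dx\rangle$ satisfies $\eta(K)=-1$ and
\[d\eta(u,u')=\langle k\times u,u'\rangle-\langle k\times u',u\rangle-\langle m,[u,u']\rangle=\omega(u,u').\]
Closing the lift along an orbit gives $\oint\langle m,T\rangle\,ds=V-\sigma_0$. Since $\dot m=\mu N$ and $\varrho=2H$,
\[P=\oint\langle N,\dot m\rangle\,ds=-\oint\langle\dot N,m\rangle\,ds=2H(V-\sigma_0)-2H\zeta(\tau_0).\qedhere\]
\end{proof}

\subsection{Index and non-degeneracy}

\begin{Prop}\label{index}
Let $\gamma$ have turning number one.
\begin{enumerate}[(a)]
\item For type III, and for type IV with $F>0$, we have $\lambda_1>0$.
\item For type II, the $\tau_0$-periodic solutions of \eqref{hill} which have a zero span a space of dimension at most one.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $R(\tau)=\exp\bigl((\zeta(\tau)-\tau d/\tau_0)S\bigr)$. By \eqref{w}, $Rw$ is a closed curve in $\mathfrak n\setminus\{0\}$. A global section of $X\to B$ trivialises $T^*B$ with fibre $\mathfrak n$. In this trivialisation $Rw$ differs from the conormal of $\gamma$ by a factor $e^{f(\tau)S}$ with $f$ periodic. So $Rw$ has winding number one.

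Let $\varphi\ne0$ solve \eqref{hill} and consider the Wronskian $u=\varphi w'-\varphi'w$. It never vanishes, and
\[u'=-\varphi S^2w,\qquad w\wedge u=\varphi W.\]
In a plane we have $(w\wedge Sw)u-(w\wedge u)Sw=(u\wedge Sw)w$. By \eqref{wronski} this says $\zeta'u-\varphi Sw=(u\wedge Sw)w/W$. Applying $S$ gives $u'+\zeta'Su=(u\wedge Sw)Sw/W$. Hence
\begin{equation}\label{square}
(Ru)\wedge(Ru)'=\det R\,\Bigl(\frac{(u\wedge Sw)^2}{W}-\frac d{\tau_0}\,u\wedge Su\Bigr)\ge0,
\end{equation}
where the sign follows from Lemma~\ref{defect}.

Suppose that $\varphi(\tau_1)=0$ and that $\varphi$ has two more zeros in $(\tau_1,\tau_1+\tau_0]$. The angle from $Rw$ to $Ru$ lies in $\pi\Z$ exactly at the zeros of $\varphi$. It is strictly decreasing there, since $u=-\varphi'w$ and $(w\wedge u)'=\varphi'W$ at a zero. So this angle drops by at least $2\pi$ on $[\tau_1,\tau_1+\tau_0]$, while $\arg Rw$ grows by $2\pi$. Thus $\arg Ru$ does not grow, and \eqref{square} vanishes on the whole interval.

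(a): For type IV this is impossible, because $d<0$. For type III we get $u\wedge Sw=0$. Then $Ru$ is constant and parallel to $SRw$. This is impossible as well, because $S$ is invertible and $Rw$ has winding number one. On the other hand, if $\lambda_1\le0$, then Sturm comparison with an eigenfunction of $\lambda_1$ yields a solution with three such zeros.

(b): A periodic solution with a zero has at least two zeros per period. So $u$ is everywhere parallel to $Sw$, and $u(0)$ lies in the image of $S$, which is a line. The linear map $\varphi\mapsto u(0)$ is injective.
\end{proof}

For type III we use the variation $r\mapsto\sqrt r\,\gamma$. By \eqref{planar},
\begin{equation}\label{scale}F(\sqrt r\,\gamma)=\oint\sqrt{r|dp|^2+r^2(\xi\wedge dp)^2}-2HrV.\end{equation}
The derivative vanishes at $r=1$. Since $N_3\,dP=\xi\wedge dp$, this and Stokes' theorem give
\begin{equation}\label{mink}4HV=\oint(1+N_3^2)\,dP,\qquad tV=\oint N_3\,dP.\end{equation}
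These identities hold for every closed $H$-curve of type III with $H\ge0$. As $|N_3|<1$, they imply
\begin{equation}\label{necessary}V>0\qquad\text{and}\qquad H>t/2.\end{equation}

\begin{Def}
A closed $H$-curve with $H>0$ is \emph{admissible} if it is of type III and has turning number one, or if it is of type IV and bounds an immersed disc with inner normal $N$.
\end{Def}

\begin{Prop}\label{nondeg}
An admissible curve satisfies $\lambda_0<0<\lambda_1$. It lies in a locally unique analytic family of admissible curves parametrised by $H$. A smooth limit of admissible curves is admissible, provided its mean curvature is positive.
\end{Prop}
\begin{proof}
For type III the function \eqref{scale} has negative second derivative, so $\lambda_0<0$. For type IV we have $S^2=-\det S$. Thus $w$ is bounded and $W$ is constant, so $\arg w$ is unbounded. The components of $w$ solve $\varphi''+(q-\det S)\varphi=0$ and have infinitely many zeros. Sturm comparison gives $\lambda_0\le-\det S<0$. This holds for every closed $H$-curve of type IV with $H>0$.

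Next we show $F>0$ for a curve of type IV which bounds an immersed disc $D$. Push $\partial D$ inwards along a positive first eigenfunction. Since $\lambda_0<0$, this foliates a collar $D\setminus D'$ by curves which, apart from $\partial D$, generate surfaces of mean curvature greater than $H$. By the divergence theorem $F(\Omega\cap D')\le F(\Omega)$ for all $\Omega\subset D$ of finite perimeter, with strict inequality if $\Omega\setminus D'$ has positive measure. Suppose $F(D)\le0$. Then $F(D')<0$, so a minimiser of $F$ among subsets of $D$ is non-empty and contained in $D'$. Its boundary consists of smooth closed $H$-curves with $\lambda_0\ge0$, a contradiction.

Now Proposition~\ref{index} gives $\lambda_1>0$ for both types. Thus \eqref{hill} has no non-trivial $\tau_0$-periodic solution, and the implicit function theorem yields the family.

The last claim is clear for type III. For type IV, the immersed discs have positive curvature and convex boundary for $\hat g$. By the second variation of length, no geodesic orthogonal to the boundary at both ends is locally shortest. So the inner normal exponential map is injective up to the first focal distance. Along a convergent sequence the discs therefore have collars of uniform width, and the limit curve also bounds an immersed disc.
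\end{proof}

\section{\texorpdfstring{\mcH}{MCH}-cylinders of types I and II}
For these types the ODE has a first integral. We say that $(X,\Gamma)$ has a \emph{unique family} if the following statements hold:
\begin{itemize}
\item There is no \mcH-cylinder with $H\le H(X)$, embedded or not.
\item For each $H>H(X)$ there is exactly one embedded \mcH-cylinder, up to isometries commuting with $\Gamma$.
\item The generating curves can be chosen analytic in $H$. They shrink to a minimum point of $\mu$ as $H\to\infty$, and their $g$-diameter tends to infinity as $H\to H(X)$.
\end{itemize}

\begin{Prop}\label{typeI}
Let $(X,\Gamma)$ be of type I.
\begin{enumerate}[(a)]
\item If $\mu$ has no minimum, there is no \mcH-cylinder for $H$ close to $H(X)$.
\item In case (E1), for each $H>0$, every critical point of $\mu$ is the centre of a point symmetric simple closed $H$-curve.
\item In all other cases $(X,\Gamma)$ has a unique family.
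\end{enumerate}
\end{Prop}
\begin{proof}
We use the coordinates $x=v\wedge p$ and $z$ on $B$. Here $k=(e^{-zA}v,0)$, so $\mu=\mu(z)$. Writing $N_3=\cos\theta$ and $T_3=\sin\theta$, we obtain from \eqref{ode}
\[\dot\theta=2H-t\cos\theta,\qquad\dot z=\sin\theta,\qquad\dot x=e^{tz}\mu\cos\theta.\]
If $H\le t/2$, then $\theta$ is monotone and bounded. On a closed curve it would be constant, and then $z$ or $x$ would be strictly monotone. So let $H>t/2$. Then $\theta$ is a parameter and, for some $z_0\in\R$,
\[z=z_0+Z(\theta),\qquad Z=\frac1t\log\Bigl(1-\frac{t\cos\theta}{2H}\Bigr),\qquad\frac{dx}{d\theta}=\frac{e^{tz_0}}{2H}\,\mu(z)\cos\theta.\]
For $t=0$ we read $Z=-\cos\theta/(2H)$. The curve closes if and only if
\[\Delta(z_0):=\int_0^\pi\mu(z_0+Z)\cos\theta\,d\theta=-\int\mu'(z)\,\chi(z-z_0)\,dz\]
vanishes, where $\chi(Z(\theta))=\sin\theta$ for $0\le\theta\le\pi$. It is then simple, because it is symmetric about the line $x=x(0)$ and $x(\theta)>x(0)$ for $0<\theta<\pi$. Its height $Z(\pi)-Z(0)$ tends to $\infty$ as $H\to t/2$ and to $0$ as $H\to\infty$. It remains to find the zeros of $\Delta$.

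\emph{Constant $\mu$.} Then $Av=0$ or $A$ is skew-symmetric. We have $\Delta\equiv0$, and the isometries commuting with $\Gamma$ act transitively on $B$. This gives (c). From now on $\mu$ is not constant.

\emph{The case $\det A\le0$.} If $A$ is nilpotent, $\mu^2$ is a quadratic polynomial. Otherwise $A$ has eigenvalues $\alpha_1>0\ge\alpha_2$, and $\mu^2$ is a combination of $e^{-2\alpha_1z}$, $e^{-tz}$, $e^{-2\alpha_2z}$ with non-negative outer coefficients. By Descartes' rule, $\mu'$ either has no zero, which gives (a), or has a single zero $z_*$, where it changes from negative to positive. In the second case $\Delta$ changes sign, and at each of its zeros $\chi(z_*-z_0)>0$. The function $\chi^2=(1-\cos\theta)(1+\cos\theta)$ is strictly log-concave in $Z$, since both factors are. So at a zero of $\Delta$,
\[\Delta'(z_0)=\int\mu'(z)\,\chi(z-z_0)\Bigl(\frac{\chi'}{\chi}(z-z_0)-\frac{\chi'}{\chi}(z_*-z_0)\Bigr)dz<0.\]
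The zero is therefore unique and analytic in $H$, and the curve meets $\{z=z_*\}$. This gives (c).

\emph{The case $\det A>0$, $t=0$.} This is (E1). The function $\mu^2$ is a constant plus a cosine, so it is even about each critical point $z_0$. This gives (b).

\emph{The case $\det A>0$, $t>0$.} Here $\inf\mu=0$. Let $H_j\downarrow t/2$, let $z_j$ be arbitrary, and assume $v_j:=e^{-z_jA}v/\mu(z_j)\to v_\infty$. By Fatou's lemma,
\[\liminf\frac{\Delta(z_j)}{\mu(z_j)}\ge\int_0^\pi\bigl|(1-\cos\theta)^{-A/t}v_\infty\bigr|\cos\theta\,d\theta.\]
If $v_\infty$ is an eigenvector, the norm decreases strictly in $\theta$ and the integral is positive. Otherwise the norm is at least a positive multiple of $(1-\cos\theta)^{-1/2}$ near $0$, and the integral is $+\infty$. So $\Delta$ has no zero for $H$ close to $t/2$, which is (a).
\end{proof}

\begin{Prop}\label{typeII}
Every pair of type II has a unique family.
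\end{Prop}
\begin{proof}
After a Euclidean motion of the plane, $\ker A=\R\partial_y$ and $\xi=(tx,c_1x+c_2)$. Translations in $y$ commute with $\Gamma$. Adding a function of $x$ to $y$ turns \eqref{planar} into
\[\hat g=G\,dy^2+\frac{\mu^2}{G}\,dx^2,\qquad G=1+t^2x^2.\]
The quantity $G\,dy/dP-2Hx$ is a constant $c_0$ along an $H$-curve. Put $h=2H/t$, $tx=\tan\psi$ with $|\psi|<\pi/2$, and $\sin\phi=\sqrt G\,dy/dP$ with $|\phi|\le\pi/2$. Then
\[\sin\phi=h\sin\psi+c_0\cos\psi,\qquad t\,dy=\pm\mu\tan\phi\,d\psi.\]
On a closed curve $\sin\phi$ changes sign, so $h>0$, and we write $c_0=-h\tan\psi_0$ with $|\psi_0|<\pi/2$. Moreover $|\sin\phi|=1$ at the extrema of $\psi$. So $\psi$ ranges over the interval
\[I=\bigl\{|\psi-\psi_0|\le\arcsin(h^{-1}\cos\psi_0)\bigr\}.\]
This interval exists and lies in $(-\pi/2,\pi/2)$ if and only if $h>1$. In that case $\psi$ oscillates in $I$, and the curve closes if and only if $\Delta(\psi_0):=\int_I\mu\tan\phi\,d\psi=0$. It is then simple, as $\tan\phi$ changes sign only once.

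The function $\tan\phi$ is odd about $\psi_0$, and $\mu^2$ is quadratic in $x$. So $I$ contains the minimum point of $\mu$ whenever $\Delta(\psi_0)=0$. As $I$ shrinks to $\pm\pi/2$ for $\psi_0\to\pm\pi/2$, the zeros of $\Delta$ stay in a compact set when $(c_1,c_2)$ does.

We claim that the zeros are simple. Translation in $y$ gives a periodic solution of \eqref{hill} which vanishes at the ends of $I$. At a multiple zero of $\Delta$, varying $\psi_0$ gives a second periodic solution. It does not vanish at the ends of $I$, since these move with non-zero speed. Then all solutions are periodic, and all have zeros by Sturm separation. This contradicts Proposition~\ref{index}~(b).

Hence the number of zeros does not depend on $(c_1,c_2)$. For $c_1=c_2=0$ we have $\mu=1/\cos\psi$, and $\Delta$ has the sign of $\psi_0$. So there is exactly one zero, and it is analytic in $H$. As $h\to\infty$, the interval $I$ shrinks to the minimum point of $\mu$. The range of $tx$ has length $2\sqrt{c_0^2+h^2-1}/(h^2-1)$, which tends to infinity as $h\to1$.
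\end{proof}

\section{\texorpdfstring{\mcH}{MCH}-cylinders of types III and IV}
These two types share the following properties. The function $\mu$ is proper and has a single critical point $o$, a non-degenerate minimum. The map $\nu$ embeds $B$ into an open hemisphere. There is an orientation-preserving involution $\iota$ of $B$ which preserves $\hat g$ and $\mu$ and fixes only $o$, namely $p\mapsto-p$ or $m\mapsto(-m_1,-m_2,m_3)$. For type IV, $\nu$ preserves orientation and $\nu(B)$ has area less than $2\pi$.

\subsection{Existence and embeddedness}
Lemma~\ref{small} gives admissible curves $\gamma_H$ near $o$ for large $H$. By Proposition~\ref{nondeg} they extend to an analytic family of admissible curves on a maximal interval $(H_*,\infty)$. We have $H_*\ge t/2$ by \eqref{necessary}.

\begin{Prop}\label{family}
The curves $\gamma_H$ are simple and bound discs $\Omega_H\ni o$ which grow strictly as $H$ decreases. We have $H_*=H(X)$, and the union of the discs is unbounded. For type IV the curves foliate $B\setminus\{o\}$.
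\end{Prop}
\begin{proof}
\emph{Monotonicity.} For large $H$, uniqueness in Lemma~\ref{small} shows that $\iota$ preserves $\gamma_H$. So $\gamma_H$ encloses $o$, and $\iota$ acts on it as the shift by $\tau_0/2$. By local uniqueness this symmetry persists along the family. The $N$-component $\psi$ of $\partial_H\gamma_H$ therefore has period $\tau_0/2$, and it solves
\[\psi''+q\psi=2\mu^2.\]
Testing with a positive first eigenfunction and using $\lambda_0<0$, we see that $\psi$ is positive somewhere. If it had a zero, a component of $\{\psi>0\}$ and its image under $\iota$ would be disjoint intervals, on each of which $\int(\psi'^2-q\psi^2)=-2\int\mu^2\psi<0$. This contradicts $\lambda_1>0$. So $\psi>0$.

\emph{Embeddedness.} Suppose $H_1$ is the largest value for which $\gamma_{H_1}$ is not simple. The set $\Omega=\bigcup_{H>H_1}\Omega_H$ is connected and disjoint from $\gamma_{H_1}$. It borders each arc of $\gamma_{H_1}$ on the side of $N$. All self-intersections of $\gamma_{H_1}$ are tangential. The two branches have opposite directions, by uniqueness for the ODE and because a curve of turning number one is not a multiple cover. As both branches have positive geodesic curvature, the contacts are isolated. Hence $\gamma_{H_1}$ contains a simple loop $\alpha$ with exactly one cusp.

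Let $U$ be the component of $B\setminus\alpha$ which misses $\Omega$. It has outer normal $N$ and interior angle $0$ at the cusp, and it is a component of $B\setminus\overline\Omega$. So is $\iota U$. We have $\iota U\ne U$, since $\iota$ does not fix the cusp. Thus $U$ and $\iota U$ are disjoint, and both are bounded. Formula \eqref{gb} gives
\[\int_U\nu^*dA_{\mathbb S^2}=\pi+\int_\alpha\varrho\,ds>\pi,\]
and likewise for $\iota U$. This is impossible, as $\nu$ embeds $B$ into a hemisphere.

\emph{Range of $H$.} By \eqref{gb} we have $(2H-t)\ell\le4\pi$. Suppose $H_*>t/2$. Then $\ell$ is bounded. The curves must leave every compact set as $H\to H_*$, for otherwise an admissible limit would extend the family. So they foliate $B\setminus\{o\}$. Any compact surface in $X$ touches one of the cylinders from the inside, whence $H_*\le H(X)$. For type III this contradicts $H_*>t/2$, so $H_*=t/2=H(X)$.

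For type IV we have shown $H_*\le H(X)$. Along the family $dP=2H\,dV$. If $H_*<H(X)$, this and \eqref{cheeger} bound $V$ and $P$. The curves then stay in a compact set, which forces $H_*=0$. But \eqref{gb} gives $2H\ell\ge2\pi-\operatorname{area}\nu(B)>0$, a contradiction. So $H_*=H(X)>0$, and the curves foliate $B\setminus\{o\}$.

Finally, if the discs were bounded for type III, then so would be $V$ and $P$. A limit would be a closed curve with $H=t/2$, contrary to \eqref{necessary}.
\end{proof}

\subsection{Uniqueness}
\begin{Prop}\label{unique}
For types III and IV, every closed $H$-curve has $H>H(X)$, every simple one is admissible, and every admissible one equals $\gamma_H$. In particular, $(X,\Gamma)$ has a unique family.
\end{Prop}
\begin{proof}
For type III the first two claims follow from \eqref{necessary}. For type IV the curve touches a leaf $\gamma_{H'}$ from the inside. So $H\ge H'>H(X)$, and $N$ points inwards at the point of contact.

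Take an admissible $H_0$-curve and continue it by Proposition~\ref{nondeg} to a maximal interval $[H_0,H_1)$. It suffices to show that these curves stay in a compact set and satisfy $\ell\le C/H$. Indeed, Proposition~\ref{nondeg} then gives $H_1=\infty$. By Lemma~\ref{small} the curves equal $\gamma_H$ for large $H$, and by local uniqueness for all $H\ge H_0$. Below, $C$ denotes constants independent of $H$.

\emph{Type III.} Along the family $dF/dH=-2V$. So \eqref{mink} gives
\[2F=\oint(1-N_3^2)\,dP,\qquad\frac d{dH}(HF)=P-4HV\le0.\]
By \eqref{ode} we have $H/C\le|\dot N|\le CH$ and $|\ddot N|\le CH^2$. Hence there is $\epsilon>0$ such that, on every interval of length $\epsilon/H$, the unit vector $N$ covers a definite distance with nearly constant velocity. It follows that $\ell\ge\epsilon/H$, and that the mean of $1-N_3^2$ on each such interval is at least $1/C$. Since $\log\mu$ is Lipschitz, we get $P\le CF\le C/H$. Now $P=\oint\mu\,ds$ and $\mu\ge1$ give $\ell\le C/H$, and $\ell\ge\epsilon/H$ gives $\mu\le C$ on the curves.

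\emph{Type IV.} By \eqref{gb} we have $\ell\le\pi/H$. Suppose that a sequence of the curves, with mean curvatures $H_j$, diverges. We dilate them to meet $\{|m|=1\}$, so that the hyperboloids converge to the cone. Since $\mu$ has no critical point on the cone, Lemma~\ref{small}~(a) shows that $H_j$ is bounded. A subsequence then converges to a closed solution on the cone. By Lemma~\ref{cone}, the original curves wind around $o$ for large $j$. So the immersed discs $D_j$ which they bound cover $o$.

Fix $H'\in(H(X),H_0)$. For large $j$ the image of $\partial D_j$ misses $\overline\Omega_{H'}$, so $\Omega_{H'}$ lifts to $D_j$. Decrease $H'$ until the lift touches $\partial D_j$. This happens because the discs $\Omega_{H'}$ exhaust $B$. The contact is from the inside, so $H'\ge H_j\ge H_0$, a contradiction.
\end{proof}

\section{\texorpdfstring{\mcH}{MCH}-cylinders of type V and the classification}\label{main}
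For type V we use coordinates $(y,\theta)\in\R^2$ on $B$ with
\begin{equation}\label{hyperboloid}m=\bigl(a\sqrt{1+y^2}\cos\theta,\;b\sqrt{1+y^2}\sin\theta,\;cy\bigr),\qquad\omega=\pm abc\,dy\wedge d\theta.\end{equation}
The metric $\hat g$ is complete and negatively curved. The reflections in the \emph{waist} $\{y=0\}$ and in the lines $\theta\in\frac\pi2\Z$ preserve $\hat g$ and $\mu$, so these lines are geodesics. The functions $\theta$ and $\operatorname{arsinh}y$ are Lipschitz for $g$.

\begin{Prop}\label{typeV}
Let $\theta_0\in\frac\pi2\Z$ and $H>H(X)$. There is a simple closed $H$-curve which is symmetric about the waist and about $\{\theta=\theta_0\}$.
\end{Prop}
\begin{proof}
Fix $H_0>H(X)$ and let $\mathcal S$ be the set of all such curves with $H\ge H_0$. Each of them bounds an open $\hat g$-convex disc $\Omega$. It meets the waist orthogonally at two points $\theta=\theta_0\pm r$.

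\emph{Bound on $r$.} Choose a compact surface $\Sigma\subset X$ with $\max|H_\Sigma|<H_0$. Move it by left translations along a lift of the line $\theta=\theta_0$. Its projection to $B$ stays in a fixed strip $|\theta-\theta_0|\le r_0$ and travels from $y=-\infty$ to $y=+\infty$. If $r>r_0$, the boundary of $\Omega\cup\{y<0\}$ within this strip is part of $\partial\Omega$. A translate of $\Sigma$ then touches the cylinder from the inside, which is impossible. So $r\le r_0$.

\emph{Compactness.} The disc $\Omega$ lies between its tangent geodesics at the waist, and distinct geodesics orthogonal to the waist are disjoint. So $\Omega\subset\{|\theta-\theta_0|\le j\pi\}$ for a fixed integer $j$. This strip has finite total curvature, and \eqref{gb} gives $\ell\le C/H$. A limit of curves in $\mathcal S$ lies on one side of each of its tangent geodesics. Thus it has no self-contact with opposite directions, and it is simple. Hence the curves in $\mathcal S$ with $H\le H_1$ form a compact set for each $H_1$.

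\emph{Degree.} Start an $H$-curve orthogonally to the waist at $\theta_0+r$, with $N$ pointing towards $\theta_0$, and follow it for a length $l$. Let $\Psi_H(r,l)\in\R^2$ consist of $\theta-\theta_0$ and the cosine of the angle with $\partial_y$, both taken at the end point. Quarters of curves in $\mathcal S$ give zeros of $\Psi$. They form an open subset of the zero set, since embeddedness is an open condition. By compactness, the Brouwer degree of $\Psi_H$ near these zeros is defined and independent of $H\ge H_0$.

As $H\to\infty$, the curves in $\mathcal S$, magnified by $H$, converge to a round circle about $(0,\theta_0)$. This circle is a non-degenerate zero of the limiting Euclidean shooting problem. So for large $H$ there is exactly one such zero, and it is non-degenerate. The degree is $\pm1$.
\end{proof}

All types are now covered, and we obtain the main results.

\begin{Theorem}\label{existence}
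Let $X$ be a metric Lie group diffeomorphic to $\R^3$, and let $\Gamma$ be a one-parameter group of left translations with Killing field $K$. An embedded $\Gamma$-invariant \mcH-cylinder exists for every $H>H(X)$ if and only if $|K|$ attains its minimum on $X$.
\end{Theorem}
\begin{proof}
For type I this is Proposition~\ref{typeI}. For types II to V the minimum is attained, and Propositions \ref{typeII}, \ref{family} and \ref{typeV} give the cylinders. For type VI there is no minimum and, by Lemma~\ref{cone}, no cylinder.
\end{proof}

\begin{Theorem}\label{uniqueness}
In the situation of Theorem~\ref{existence}, let $|K|$ attain its minimum.
\begin{enumerate}[(a)]
\item Suppose $(X,\Gamma)$ is not exceptional. Then there is no $\Gamma$-invariant \mcH-cylinder with $H\le H(X)$. For each $H>H(X)$ there is exactly one embedded such cylinder, up to isometries commuting with $\Gamma$. These cylinders form an analytic family, which shrinks to a geodesic as $H\to\infty$ and whose width tends to infinity as $H\to H(X)$.
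\item Suppose $(X,\Gamma)$ is exceptional. Then for each $H>H(X)$ there are two embedded $\Gamma$-invariant \mcH-cylinders which are not related by any isometry normalising $\Gamma$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a): This follows from Propositions \ref{typeI}, \ref{typeII} and \ref{unique}, since type V with $a=b$ reduces to type II.

(b): Propositions \ref{typeI}~(b) and \ref{typeV} give two point symmetric curves. The first is centred at a minimum point of $\mu$, and the second at a critical point which is not a minimum point. For (E2) these are the centres $\theta_0=0$ and $\theta_0=\pi/2$, in some order. An isometry normalising $\Gamma$ induces an isometry of $(B,g)$ which preserves the set of minimum points. If it mapped the first curve to the second, the second would be invariant under two different point reflections. Their product is a non-trivial translation in the coordinates $(x,z)$ or $(y,\theta)$, and this preserves no closed curve.
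\end{proof}

\begin{Rem}
For $\Sol$ we have $A=\diag(-1,1)$. The horizontal cylinders of \cite{Vrz} are of type III, and the vertical ones are of type I with $v=(1,\pm1)$. So Theorem~\ref{uniqueness} proves the conjectures on uniqueness, analyticity and limits in \cite[Sections 2.2 and 3.2]{Vrz}. The case $k_0=(0,0,1)$ with arbitrary $A$ solves the problem in \cite[Section 7.2]{Vrz}.
\end{Rem}

\part{Further \texorpdfstring{\mcH}{MCH}-annuli in \texorpdfstring{$\SL$}{SL(2,R)} and \texorpdfstring{$\Sol$}{Sol}}
By the first part, a cylinder with $H\le H(X)$ can only occur in case (E2). Section~\ref{sub} shows that it does occur. Section~\ref{secsol} applies the inequalities $\lambda_0<0<\lambda_1$ in $\Sol$.

\section{Embedded \texorpdfstring{\mcH}{MCH}-cylinders with subcritical mean curvature}\label{sub}
We fix $c>0$, put $\tilde c=\sqrt{1+c^2}$, and consider type V with $a=1+\delta$, $b=1-\delta$ for small $\delta>0$. For $\delta=0$ this gives every $E(\kappa,\tau)$-metric on $\SL$ up to scale. By \eqref{hyperboloid} the $H$-curves are, up to orientation, the extremals of
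\begin{equation}\label{lagr}|dm|-hy\,d\theta,\qquad h=2abcH.\end{equation}
For $\delta=0$ and $H=H(X)$ there are extremals which come from $y=\infty$ and cross the waist orthogonally. We use Melnikov's method to show that the crossing angle oscillates for $\delta>0$. First we need estimates which are uniform for large $y$.

\subsection{The ODE far from the waist}
On the cone $m=y(a\cos\theta,b\sin\theta,c)$ the Lagrangian is again \eqref{lagr}. The curve $n(\theta)=e^{v(\theta)}(a\cos\theta,b\sin\theta,c)$ is an extremal if and only if
\begin{equation}\label{el}j'=|n'|-he^v,\qquad\text{where }j=\langle n,n'\rangle/|n'|.\end{equation}
At $(\delta,v,h)=(0,0,1)$ this equation linearises to $\tilde c^2v''+(h-1)=3\delta\cos2\theta$. The implicit function theorem gives a solution $(v,h_\delta)$, analytic in $\delta$, with $v$ even, $\pi$-periodic and of mean zero. It satisfies
\begin{equation}\label{first}h_\delta=1+O(\delta^2),\quad v'=\frac{3\delta}{2\tilde c^2}\sin2\theta+O(\delta^2),\quad j'=-\delta\cos2\theta+O(\delta^2).\end{equation}

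\begin{Lem}
The value $h_\delta$ corresponds to $H=H(X)$.
\end{Lem}
\begin{proof}
Let $H_\delta=h_\delta/(2abc)$. The dilates of $n$ generate a product foliation of $X$ by surfaces of type VI with mean curvature $H_\delta$; compare the foliations in \cite{MMPR14}. A compact surface touches a leaf from its mean convex side, so $H(X)\ge H_\delta$. Conversely, $\oint|n'|=h_\delta\oint e^v$ by \eqref{el}. So on the hyperboloid the domains $\{|y|\le Ye^v,\ |\theta|\le\Theta\}$ have $P/V\to2H_\delta$ as first $\Theta$ and then $Y$ tends to infinity. Now \eqref{cheeger} gives $H(X)\le H_\delta$.
\end{proof}

Let $h=h_\delta$ and use the coordinate $Y=ye^{-v(\theta)}$ on the hyperboloid. In this section a dot denotes the derivative by $\hat g$-arc-length. Put
\begin{equation}\label{momenta}p=\langle\dot m,\partial_\theta m\rangle-hy,\qquad\tilde p=p+yv'\langle\dot m,\partial_ym\rangle-Yj'.\end{equation}
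Here $p$ is the momentum conjugate to $\theta$ for \eqref{lagr}. Likewise $\tilde p$ is the momentum conjugate to $\theta$ in the coordinates $(Y,\theta)$, after $d(Yj)$ has been subtracted from \eqref{lagr}. Let $\alpha_{Y_0}$ be the extremal which starts at $(Y,\theta)=(Y_0,0)$, orthogonally to $\{\theta=0\}$ and with $\theta$ increasing.

\begin{Lem}\label{far}
There is $C$ such that the following holds for $\delta\le1/C$, $Y_1\ge C$ and $Y_0\ge CY_1$. The curve $\alpha_{Y_0}$ is a graph $Y(\theta)$ until it reaches $Y=Y_1$, and there
\[\theta\ge Y_0/C,\qquad Y'\le-1/C,\qquad|\tilde p|\le C\bigl(1/Y_0+\delta/Y_1\bigr).\]
\end{Lem}
\begin{proof}
We have $m=Yn+\frac1{2Y}e^{-v}(a\cos\theta,b\sin\theta,0)+O(Y^{-3})$. For a graph with bounded slope, \eqref{el} gives
\[|dm/d\theta|-hy=(Yj)'+Y^{-1}\Lambda(\theta,Y',1/Y,\delta).\]
The function $\Lambda$ is analytic and periodic in $\theta$. For $\delta=0$ it does not depend on $\theta$, and $\Lambda(\theta,Y',0,0)=(\tilde c^2Y'^2+1)/2$. The momentum conjugate to $\log Y$ is $Q=\partial\Lambda/\partial Y'$. With $\theta$ as time, the Hamiltonian is
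\[E=-\tilde p=Y^{-1}e(\theta,Q,1/Y,\delta),\qquad e=\frac{Q^2}{2\tilde c^2}-\frac12+O(\delta+1/Y).\]
So for $|Q|\le2\tilde c$ we have $Y'=Q/\tilde c^2+O(\delta+1/Y)$ and $YQ'=e+O(1/Y)$.

Initially $Y'=0$, so $Q$ is small. While $|Q|\le\tilde c/2$ we have $-1\le YQ'\le-1/4$, and $d\log Y/dQ$ is bounded. Hence $Q$ reaches $-\tilde c/2$ after a time comparable to $Y_0$, during which $Y$ is comparable to $Y_0$. Afterwards $Q$ stays in $[-2\tilde c,-\tilde c/2]$, because $Q'$ points inwards at both ends. So $Y'\le-1/C$ until $Y=Y_1$. Altogether $\int Y^{-2}\,d\theta\le C/Y_1$.

Let $\bar E$ be the average of $E$ over $\theta$. As functions of $(\log Y,Q)$, we have $\bar E=O(1/Y)$ and $E-\bar E=O(\delta/Y)$, together with their first derivatives. In terms of the Poisson bracket,
\[d\bar E/d\theta=\{\bar E,E\}=\{\bar E,E-\bar E\}=O(\delta/Y^2).\]
Integration gives the bound on $\tilde p$.
\end{proof}

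\subsection{The angle at the waist}
\begin{Theorem}\label{subcritical}
Let $c>0$. For all sufficiently small $\delta>0$, the space $X=\SL$ with $a=1+\delta$, $b=1-\delta$ and a hyperbolic group $\Gamma$ have the following properties. There are embedded $\Gamma$-invariant cylinders of mean curvature $H(X)$ with arbitrarily large width. There are embedded $\Gamma$-invariant \mcH-cylinders for all $H$ in a neighbourhood of $H(X)$, in particular for some $H<H(X)$.
\end{Theorem}
\begin{proof}
Fix a large $Y_1$, and let $\delta$ be small and $Y_0\ge Y_1/\delta$. Below, the terms $o(\delta)$ depend on $Y_1$ but are uniform in $Y_0$, and the constants in $O(1/Y_1)$ depend only on $c$. By Lemma~\ref{far}, $\tilde p=\delta\,O(1/Y_1)$ at $Y=Y_1$. So, as $\delta\to0$, the continuation of $\alpha_{Y_0}$ approaches a descending extremal with $\delta=0$, $h=1$ and $p=0$.

We compute these extremals. With $r=\sqrt{c^2+\tilde c^2y^2}$ they satisfy
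\[\dot\theta=\frac y{1+y^2},\qquad\dot y=-\frac1r,\qquad\theta=\text{const}-r+\arctan r.\]
They cross the waist transversally. Thus $\alpha_{Y_0}$ continues as a graph over $Y\in[0,Y_1]$ and reaches the waist at some $\theta_1$. This value is continuous in $Y_0$ and tends to infinity with $Y_0$. The arc up to the waist is simple and, apart from its ends, lies in $\{y>0,\ \theta>0\}$.

Put $z=\sqrt{1+y^2}\,e^{i\theta}$. The $\delta$-derivative of $|dm|$ at $\delta=0$ is $\re(\dot z^2)\,dP$. Hence $\dot p=\delta\re(2i\dot z^2)+o(\delta)$. On the limiting extremal through $\theta_1$,
\[e^{2i\theta}=\epsilon\,e^{-2ir}\,\frac{1+ir}{1-ir},\qquad\dot z^2\,dP=-\epsilon\,y\,e^{-2ir}\,dr,\]
where $\epsilon$ is $e^{2i\theta_1}$ times a fixed number of modulus one. Let $r_1$ be the value of $r$ at $y=Y_1$. Then
\[p|_{y=0}-p|_{Y=Y_1}=\delta\re\Bigl(2i\epsilon\int_c^{r_1}y\,e^{-2ir}\,dr\Bigr)+o(\delta),\qquad y=\frac{\sqrt{r^2-c^2}}{\tilde c}.\]
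We deform the path into the two downward vertical rays from $c$ and $r_1$, and integrate by parts on the second one. This gives
\[\int_c^{r_1}y\,e^{-2ir}\,dr=M+e^{-2ir_1}\Bigl(\frac{iY_1}2+\frac1{4\tilde c}\Bigr)+O(1/Y_1),\]
where
\[M=-\frac i{\tilde c}\,e^{-2ic}\int_0^\infty\sqrt{-u^2-2icu}\;e^{-2u}\,du.\]
The square root has argument in $(-\pi/2,-\pi/4)$, so $M\ne0$.

At $Y=Y_1$ we have $\epsilon e^{-2ir_1}=e^{2i\theta}\bigl(-1-2i/r_1+O(r_1^{-2})\bigr)$. Therefore
\[p|_{y=0}-p|_{Y=Y_1}=\delta\Bigl(\re(2i\epsilon M)+Y_1\cos2\theta-\frac3{2\tilde c}\sin2\theta+O(1/Y_1)\Bigr)+o(\delta).\]
At the same point $y\langle\dot m,\partial_ym\rangle=-\tilde c+O(1/Y_1)$ in the limit. So \eqref{first} and \eqref{momenta} give
\[(\tilde p-p)|_{Y=Y_1}=\delta\Bigl(Y_1\cos2\theta-\frac3{2\tilde c}\sin2\theta+O(1/Y_1)\Bigr)+o(\delta).\]
Subtracting, and using the bound on $\tilde p$, we arrive at
\[p|_{y=0}=\delta\bigl(\re(2i\epsilon M)+O(1/Y_1)\bigr)+o(\delta).\]

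Choose first $Y_1$ and then $\delta$ so that the error terms are less than $\delta|M|$. As $Y_0\to\infty$, the number $\epsilon$ runs around the unit circle infinitely often. So $p|_{y=0}$ changes sign for arbitrarily large $Y_0$. At a zero the arc is orthogonal to the waist, and the reflections in $\{y=0\}$ and $\{\theta=0\}$ extend it to a smooth simple closed curve. This proves the first claim. On a compact interval of values $Y_0$, a sign change and the embeddedness of the arcs persist for all $h$ close to $h_\delta$. This proves the second claim.
\end{proof}

\section{Non-embedded cylinders and unduloids in \texorpdfstring{$\Sol$}{Sol}}\label{secsol}
Let $A=\diag(-1,1)$ and $k_0=(0,0,1)$. By \eqref{planar}, $(B,\hat g)$ is the graph of the function $xy$ in Euclidean space. By uniqueness, $\gamma_H$ is symmetric about both axes and both diagonals. Part (a) of the next theorem contains the conjecture of \cite[Section 2.3]{Vrz}, which asks for the turning numbers in some progression $m+4k$. Its proof is Birkhoff's argument for symmetric periodic points of reversible maps.

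\begin{Theorem}\label{sol}
Let $H>0$.
\begin{enumerate}[(a)]
\item Every sufficiently large integer $n$ is the turning number of a closed $H$-curve which is not a multiple cover.
\item From the embedded \mcH-cylinder there bifurcates a one-parameter family of properly embedded \mcH-annuli, each invariant under a non-trivial discrete subgroup of $\Gamma$ but not under $\Gamma$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a): Let $\phi$ be the angle from the ruling $(1,0,y)/\sqrt{1+y^2}$ to an $H$-curve. Then
\[|d\phi-2H\,ds|\le|dy|/(1+y^2).\]
So $\phi$ crosses $\pi\Z$ only upwards. Between crossings $y$ is monotone, so consecutive crossings exist and are at most $\pi/H$ apart in $s$. Follow the $H$-curve which starts at $p$ with $\phi=0$ to the point $p_1$ where $\phi=\pi$, and put $G(p)=-p_1$. Then $G$ is an orientation-preserving diffeomorphism of $\R^2$, and $G^2$ is the return map to $\phi\in2\pi\Z$. The reflection $\rho(x,y)=(-x,y)$ satisfies $\rho G\rho=G^{-1}$.

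The point $p_0$ of $\gamma_H$ on the negative $y$-axis is fixed by $G$. Since $\lambda_0<0<\lambda_1$, the monodromy of \eqref{hill} has no positive eigenvalue. So $dG(p_0)$ has no real eigenvalue.

The orbit through $(p,z)$ meets $\{z=0\}$ at $e^{-zA}p$. Hence a path of bounded $g$-length takes $(x,y)$ to $(e^z(x+u),e^{-z}(y+u'))$ with $u,u',z$ bounded. So $G$ maps points with $x$ bounded and $y\to\pm\infty$ to points with $x$ bounded and $y\to\mp\infty$. Lift $G$ to the universal cover of $\R^2\setminus\{p_0\}$ so that the advance of the polar angle tends to $\pi$ as $y\to+\infty$. As $G$ preserves orientation, the same holds as $y\to-\infty$.

On the ray from $p_0$ in direction $\partial_y$, the advance under $G^n$ thus tends to $n\pi$ at infinity. On the circle of directions at $p_0$, the advance under $G$ stays away from $\pi\Z$. So for large $n$ the advance under $G^n$ near $p_0$ differs from $n\pi$ by more than $\pi$. Hence some point $p$ of the ray has advance $(n\pm1)\pi$. Both $p$ and $G^n(p)$ are fixed by $\rho$. By reflection, $G^{2n}(p)=p$ with advance $2\pi(n\pm1)$. This gives a closed $H$-curve of turning number $n$. It is not a multiple cover, because $n$ and $n\pm1$ are coprime.

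(b): The mirror symmetry of $\gamma_H$ gives $\sigma_0=0$, so the cylinder has coordinates $(\sigma,\tau)\in\R\times\R/\tau_0\Z$. The isometry $(x,y,z)\mapsto(y,x,-z)$ preserves it and acts as $(\sigma,\tau)\mapsto(-\sigma,-\tau)$ for a suitable origin. Consider normal graphs with this symmetry and with period $l$ in $\sigma$. The operator $-\partial_\sigma^2-\partial_\tau^2-q$ has its eigenvalues among $\lambda_i+(2\pi j/l)^2$. Since $\lambda_0<0<\lambda_1$, its kernel for $l=2\pi/\sqrt{-\lambda_0}$ is spanned by $\cos(2\pi\sigma/l)\,\varphi_0(\tau)$, where $\varphi_0$ is the first eigenfunction. The eigenvalue $\lambda_0+(2\pi/l)^2$ has non-zero derivative in $l$.

After rescaling $\sigma$ to a fixed period, the theorem on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR} applies in H\"older spaces. It gives a curve of solutions tangent to this kernel. They depend on $\sigma$, and they are embedded because they are small periodic normal graphs.
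\end{proof}

\section{Possible generalisations and open problems}
\subsection{Exceptional pairs}
We have not determined the number of embedded cylinders for exceptional pairs. Theorem~\ref{subcritical} is perturbative. We do not know whether cylinders with $H<H(X)$ exist for all metrics with $a\ne b$, nor what the smallest possible $H$ is.

\subsection{Other groups of isometries}
Screw motions about a fibre of $E(\kappa,\tau)$ are in general not left translations. So our results do not settle the conjecture in \cite{KT} on the range and uniqueness of the corresponding cylinders. Identity \eqref{square} uses only a two-dimensional space of Jacobi fields on which $\Gamma$ acts, and it may be of use there and in $\operatorname{SU}(2)$.

\end{document}
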